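\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\I{{\cal I}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Sh{{\rm Sh}}
\def\pr{{\rm pr}}
\def\rk{{\rm rk}\,}
\def\la{\langle}
\def\ra{\rangle}
\def\tm{\tilde{\mu}}
\title{Relations behind the Nichols-Woronowicz model of coinvariant algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We realize the coinvariant algebra of every finite complex reflection group
in an algebra with divided powers whose defining relations all have rank two.
Without divided powers this fails: a Weyl group with two root lengths needs a
relation of full rank and of degree equal to the Coxeter number. In particular,
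the Kirillov-Maeno conjecture on bracket algebras is false.
\end{abstract}

\section*{Introduction}
Let $G\subset GL(V)$ be a finite complex reflection group. Its
{\it coinvariant algebra} $P_G$ is the quotient of the symmetric algebra $S(V)$
by the ideal generated by the invariants of positive degree. For a Weyl group
it is the cohomology ring of the flag variety.

S. Fomin and A. N. Kirillov \cite{FK} found $P_{S_n}$ inside a quadratic
algebra, as the subalgebra generated by the Dunkl elements. For a finite
Coxeter group $W,$ Kirillov and T. Maeno \cite{KM1} defined a
{\it bracket algebra} $BE(W)$ by relations attached to the root subsystems of
rank two. They conjectured that its Dunkl elements always generate $P_W$
\cite[Conjecture 5.1]{KM1}.

Yu. Bazlov \cite{Ba} obtained a model for all Coxeter groups by working in a
Nichols-Woronowicz algebra instead. Kirillov and Maeno
\cite[Theorem 4.1]{KM} extended this to complex reflection groups: for generic
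parameters, the Dunkl elements of the Nichols-Woronowicz algebra $\B(M_G)$
generate $P_G.$ Bazlov and A. Berenstein \cite{BB} recovered this theorem from
an embedding of the restricted Cherednik algebra in a braided Heisenberg double.
These proofs rest on the nondegenerate pairing of $\B(M_G),$ whose relations are
not known explicitly. Y. Zhang \cite{Zh} has recently shown that even
$\B(M_{S_6})$ is not quadratic. One is thus led to ask which relations the
model really needs.

In this paper we lift the theorem of \cite{KM} to two algebras with fewer
relations, for every $G$ and all values of the parameters. Sections 1 and 2
are preparatory. Our main result, Theorem 3.1, says that the relations of
{\it rank two} suffice once divided powers of the generators are adjoined.
Theorem 4.1 uses no divided powers. It says that, beyond the quadratic
relations, one needs only relations of trivial $G$-degree that are supported on
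an irreducible reflection subgroup $L$ and have degree between $2\,\rk L$ and
the largest degree $h(L)$ of $L.$

The last two sections show how far such statements can go. For $B_n,$ $F_4$ and
$G_2,$ all relations of degree less than $h,$ together with all relations of
proper parabolic subgroups, still leave an infinite dimensional Dunkl subalgebra
(Theorem 5.1). So divided powers cannot be dropped from Theorem 3.1, and the
bound $h$ in Theorem 4.1 is attained. The quadratic relations alone never
suffice outside the simply-laced case (Theorem 6.1). The conjecture of
\cite{KM1} fails for every irreducible Coxeter group of rank at least three that
is not simply-laced, and for $I_2(5)$ (Theorem 6.2). This contradicts the cases
$B_n,$ $n\geq 3,$ and $I_2(5)$ of \cite[Theorem 5.1]{KM1}; we use the definition
and numbering of the arXiv version of that paper. We do not settle the
conjecture for $E_6,$ $E_7$ and $E_8,$ see Remark 4.1.

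\section{Coinvariant algebra and principal parts}
Fix a $G$-invariant hermitian form on $V,$ linear in the first argument. Let $\A$
be the set of reflection hyperplanes. For $H\in\A,$ let $G_H$ be its pointwise
stabilizer and $v_H$ a unit normal vector. By a reflection we mean an element
$s\neq1$ of some $G_H.$ For such an $s$ and $f\in S:=S(V)$ we put
\[ v_s=v_H,\qquad \alpha_s(\xi)=\la\xi,v_s\ra,\qquad
\partial_sf=\frac{f-s(f)}{v_s}. \]
Thus $\partial_s\xi=(1-\det s)\alpha_s(\xi)$ for $\xi\in V.$

Let $L\subset G$ be a reflection subgroup. The ring $S^L$ is a polynomial ring
on homogeneous basic invariants \cite{ST}, and $h(L)$ denotes the largest of
their degrees. They generate an ideal $I_L$ of $S,$ and $P_L=S/I_L.$ We write
$\rk L={\rm codim}\,V^L,$ and call $L$ irreducible if it acts irreducibly on
$(V^L)^\perp.$

Put $K=S[v_H^{-1}:H\in\A]$ and $O_H=S[v_{H'}^{-1}:H'\neq H],$ so that
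$\bigcap_HO_H=S.$ The ring $O_H$ is stable under $s$ and $\partial_s$ for every
reflection $s\in G_H.$ A {\it root plane} is a two-dimensional subspace of $V$
spanned by two of the $v_H.$ The next lemma is a form of the exactness of the
Cousin complex of $S.$

\begin{lem}
Let $u_H\in K,$ $H\in\A.$ Suppose that for each root plane $E$ there is
$u_E\in K$ with $u_E-u_H\in O_H$ whenever $v_H\in E.$ Then there is $u\in K$
with $u-u_H\in O_H$ for all $H.$
\end{lem}
{\it Proof.} Define $C$ by the exact sequence
\[ 0\to K/S\to\bigoplus_HK/O_H\to C\to0, \]
and let $N\subset C$ be the $S$-module generated by the class of $(u_H).$ We must
show that $N=0.$

Let $\mathfrak p$ be a prime of height at most two. The $v_H$ lying in
$\mathfrak p$ span a space of dimension at most two. Hence some $u\in K$ has
$u-u_H\in O_H$ for all of these $H.$ So $N$ is killed by a monomial in the
remaining $v_H,$ and $N_{\mathfrak p}=0.$

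It follows that ${\rm Ext}^i_S(N,S)=0$ for $i\leq2,$ and therefore
${\rm Ext}^1_S(N,K/S)=0.$ The inclusion $N\subset C$ thus lifts to a map
$N\to\bigoplus K/O_H.$ This map is zero, because the annihilator of a nonzero
element of $K/O_H$ has height one.

\section{Nichols-Woronowicz algebra and shuffle algebra}
The Yetter-Drinfeld module $M=M_G$ of \cite{KM} has a basis $[s]$ indexed by the
reflections. The $G$-degree of $[s]$ is $s,$ and $g[s]=\lambda[gsg^{-1}]$ if
$g(v_s)=\lambda v_{gsg^{-1}}.$ The braiding is
$\Psi([s]\otimes b)=s(b)\otimes[s].$ Tensor products of algebras are braided:
\[ (a\otimes b)(a'\otimes b')=a\,g(a')\otimes bb'
\quad\mbox{if $b$ has $G$-degree $g.$} \]
The tensor algebra $T=T(M)$ is a braided Hopf algebra in which $M$ is primitive.
The $(1,\ldots,1)$-component of its iterated coproduct on $M^{\otimes d}$ is the
Woronowicz symmetrizer $\sigma_d.$ Put
\[ \I_d={\rm Ker}\,\sigma_d,\qquad \I=\bigoplus_d\I_d,\qquad \B(M)=T/\I. \]

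The {\it support} of a word $[s_1]\cdots[s_d]$ is the group generated by
$s_1,\ldots,s_d.$ The braiding preserves supports, so $\I$ is homogeneous with
respect to degree, $G$-degree and support. For a reflection subgroup $L,$ let
$\pr_L:T\to T(M_L)$ be the algebra map that kills the letters outside $L.$

The {\it shuffle algebra} $\Sh(M)$ is the space $\bigoplus_dM^{\otimes d}$ with
the deconcatenation coproduct $\Delta$ and the braided shuffle product. It is a
braided Hopf algebra, and its subalgebra generated by $M$ is $\B(M)$ \cite{Ro}.

\begin{dfn}
Let $c$ be a conjugation invariant function on the reflections. The Dunkl
elements are
\[ \mu(\xi)=\sum_sc_s\alpha_s(\xi)[s],\qquad\xi\in V. \]
Put $\Sigma=\{s:c_s\neq0\},$ and let $G_c$ be the group generated by $\Sigma.$
\end{dfn}
In the notation of \cite{KM}, $c_s=-\sum_i\kappa_{H,i}\zeta_H^{-ik}$ for
$s=g_H^k.$ The parameter $\kappa$ is generic exactly when no $c_s$ vanishes, and
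then $G_c=G.$ In any algebra where the Dunkl elements commute, $\tm$ denotes the
extension of $\mu$ to $S,$ and its image is called the {\it Dunkl subalgebra.}

Let $R$ be an algebra graded by degree and by $G$-degree. We write $K\#R$ for
$\prod_dK\otimes R_d,$ with the rule $af=g(f)a$ for $a\in R$ of $G$-degree $g.$
The algebra $S\#R$ is defined in the same way. Coefficients are always written
on the left. A series is {\it regular along $H$} if its coefficients lie in
$O_H.$ It is {\it normalized} if it has the form $1+\sum_{d>0}F_d,$ where the
coefficients of $F_d\in K\otimes R_d$ are homogeneous of degree $-d.$ We shall
use the equivariant Dunkl elements (cf.\ \cite{KM2})
\[ X(\xi)=\xi+\mu(\xi)\in S\#R. \]
When they commute, $f(X)$ is defined for $f\in S.$ Evaluating its coefficients at
the origin gives $\tm(f).$

Put $\gamma_s=c_s/(1-\det s),$ and consider the normalized series
\[ J=\sum_{d\geq0}\ \sum_{s_1,\ldots,s_d}
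\frac{\gamma_{s_1}\cdots\gamma_{s_d}}{v_{s_1}\cdots v_{s_d}}\,
[s_1]\otimes\cdots\otimes[s_d]\ \in K\#\Sh(M). \]
Keeping only the reflections of $L$ defines $\mu_L,$ $X_L$ and $J_L.$ For
$L=G_H$ we use the subscript $H.$

\begin{lem}
$(1)$ For $f\in S,$ the coefficient of $[s_1]\otimes\cdots\otimes[s_d]$ in
$J^{-1}fJ$ is $\gamma_{s_1}\cdots\gamma_{s_d}\partial_{s_1}\cdots\partial_{s_d}f.$
In particular, $J^{-1}\xi J=X(\xi).$ \\
$(2)$ The series $J_H^{-1}J$ is regular along $H.$
\end{lem}
{\it Proof.} Let $u\mapsto u'$ and $u\mapsto u''$ be the embeddings of
$K\#\Sh(M)$ in $K\#(\Sh(M)\otimes\Sh(M))$ given by the two tensor factors. The
series $J$ is invariant under the diagonal action of $G.$ Hence $J'$ commutes
with $b''$ for every $b\in\Sh(M),$ and $\Delta J=J''J'.$ Likewise
$\Delta J_L=J_L''J_L'.$

Expand $J_L^{-1}fJ=\sum_bf_b\,b$ in the basis of tensors of letters. Then
\[ \sum_bf_b\,\Delta b=(J_L')^{-1}\Bigl(\sum_bf_b\,b''\Bigr)J'
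=\sum_b(J_L^{-1}f_bJ)'\,b''. \]
The terms of degree one in the first factor give
\[ f_{[s]\otimes b}=\gamma_s\partial_sf_b\quad(s\in L),\qquad
f_{[s]\otimes b}=\gamma_sf_b/v_s\quad(s\notin L). \]
Take $L=G$ to get (1). Take $L=G_H$ and $f=1$ to get (2).
\bigskip

The following is the theorem of \cite{KM} for an arbitrary parameter. The
argument by divided differences comes from \cite{Ba} and \cite{KM}.

\begin{prop}
In $S\#\B(M)$ the $X(\xi)$ commute, and $f(X)=f$ for $f\in S^{G_c}.$ The kernel
of $\tm:S\to\B(M)$ is $I_{G_c}.$
\end{prop}
{\it Proof.} By Lemma 2.1, the $X(\xi)$ commute and $f(X)=J^{-1}fJ.$ This equals
$f$ for $f\in S^{G_c},$ so $\tm(I_{G_c})=0.$

Let $f\notin I_{G_c}$ be homogeneous of degree $d>0.$ By averaging, its class in
$P_{G_c}$ is not invariant. Hence $\partial_sf\notin I_{G_c}$ for some
$s\in\Sigma.$ Repeating this, we find $s_i\in\Sigma$ with
$\partial_{s_1}\cdots\partial_{s_d}f\neq0.$ Then $\tm(f)\neq0$ by Lemma 2.1.

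\section{Model with relations of rank two}
We regard $\Sh(M_H)$ as the algebra of divided powers of the generators attached
to $H,$ by analogy with Lusztig's form of a quantum group at a root of unity
(\cite{Lu}, \cite{AAR}). If $G_H=\{1,s\},$ it is an exterior algebra on $[s]$
tensored with a polynomial algebra on $[s]\otimes[s].$ For a root plane $E,$ let
$\D_E$ be the subalgebra of $\Sh(M)$ generated by the $\Sh(M_H)$ with $v_H\in E.$

\begin{dfn}
The algebra $\D(M_G)$ is the free product of the algebras $\Sh(M_H),$ $H\in\A,$
modulo the following relations: for each root plane $E,$ the relations that hold
in $\D_E$ among the factors with $v_H\in E.$
\end{dfn}
Thus every defining relation involves only a parabolic subgroup of rank at most
two. The algebra $\D=\D(M_G)$ is graded by degree and by $G$-degree. There are
natural maps $\D_E\to\D\to\Sh(M),$ and the second one carries the subalgebra
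generated by $M$ onto $\B(M).$

\begin{lem}
Let $R'\subset R$ be a subalgebra that is homogeneous for both gradings. Let
$F_H\in K\#R',$ $H\in\A,$ and $F\in K\#R$ be normalized. If $F_H^{-1}F$ is
regular along $H$ for every $H,$ then $F\in K\#R'.$
\end{lem}
{\it Proof.} Suppose that $F_k\in K\otimes R'$ for $k<d.$ Then the image of $F_d$
in $K\otimes(R/R')$ has coefficients in $\bigcap O_H=S.$ They have degree $-d,$
so they vanish.
\bigskip

Let $E$ be a root plane, and let $L$ be the pointwise stabilizer of $E^\perp.$ By
Lemma 2.1 for the group $L,$ we can apply Lemma 3.1 to $F=J_L,$ with $F_H=J_H$
for $v_H\in E$ and $F_H=1$ otherwise. So $J_L\in K\#\D_E.$ Denote its image in
$K\#\D$ by $J_E.$

\begin{prop}
There is a normalized series $F\in K\#\D$ such that $J_H^{-1}F$ is regular along
$H$ for every $H\in\A.$
\end{prop}
{\it Proof.} Suppose that $F=1+F_1+\cdots+F_{d-1}$ satisfies the condition in
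degrees less than $d.$ Put $u_H=(J_H^{-1}F)_d.$

Fix a root plane $E$ with group $L.$ Put $P=J_E^{-1}F$ and
$O_E=\bigcap_{v_H\in E}O_H.$ For $v_H\in E$ we have
\[ (J_H^{-1}F)_k=P_k+\sum_{i\geq1}(J_H^{-1}J_E)_i\,P_{k-i}. \]
The series $J_H^{-1}J_E$ is regular along $H,$ its $G$-degrees lie in $L,$ and
$O_E$ is $L$-stable. So the last sum is regular along $H$ provided that
$P_0,\ldots,P_{k-1}$ have coefficients in $O_E.$ By induction on $k,$ the
coefficients of $P_k$ lie in $O_E$ for all $k<d.$ The case $k=d$ now shows that
$u_H-P_d$ is regular along $H$ whenever $v_H\in E.$

Lemma 1.1, applied to each coefficient, gives $u\in K\otimes\D_d$ such that
$u-u_H$ is regular along $H$ for all $H.$ Passing to a homogeneous component, we
may assume that its coefficients have degree $-d.$ Take $F_d=-u.$

\begin{thm}
For every finite complex reflection group $G$ and every $c,$ the Dunkl elements
of $\D(M_G)$ commute, and $\tm$ induces an isomorphism
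\[ P_{G_c}\cong{\rm Im}(\tm)\subset\D(M_G). \]
Moreover, $f(X)=f$ in $S\#\D(M_G)$ for all $f\in S^{G_c}.$
\end{thm}
{\it Proof.} Take $F$ from Proposition 3.1. Put $Y=F^{-1}\xi F$ and
$P_H=J_H^{-1}F.$ By Lemma 2.1 for $G_H,$
\[ P_HY=X_H(\xi)P_H, \]
and the right-hand side is regular along $H.$ Suppose that
$Y_0,\ldots,Y_{d-1}$ have polynomial coefficients. Then this equation shows that
$Y_d$ is regular along every $H,$ so it has polynomial coefficients too. These
have degree $1-d,$ whence $Y_d=0$ for $d\geq2.$

Next, $F_1-\sum_s\gamma_sv_s^{-1}[s]$ is regular along every $H$ and has
coefficients of degree $-1.$ So it is zero, and $Y_1=\mu(\xi).$ We have proved
that
\[ F^{-1}\xi F=X(\xi),\qquad\xi\in V. \]
Hence the $X(\xi)$ commute and $f(X)=F^{-1}fF.$

The $G$-degrees of all the $J_H$ lie in $G_c.$ By Lemma 3.1 the same is true of
$F,$ so $F$ commutes with $S^{G_c}.$ This proves the last assertion and gives
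$\tm(I_{G_c})=0.$ The map $\D\to\Sh(M)$ and Proposition 2.1 show that the kernel
of $\tm$ is no larger.

\section{Model with finitely many relations}
Let $\I(L,d)$ be the part of $\I_d$ that has support $L$ and $G$-degree $1.$

\begin{dfn}
The algebra $\widehat{\B}(M_G)$ is the quotient of $T$ by the ideal generated by
$\I_2$ and the spaces $\I(L,d),$ where $L$ runs over the irreducible reflection
subgroups and $2\,\rk L\leq d\leq h(L).$
\end{dfn}
We need a special case of Scott's inequality \cite{Sc}.

\begin{lem}
If reflections $s_1,\ldots,s_d$ generate $L$ and $s_1\cdots s_d=1,$ then
$d\geq2\,\rk L.$
\end{lem}
{\it Proof.} Write $(1-s_i)s_{i+1}\cdots s_d\,\xi=a_i(\xi)v_{s_i}.$ The map
$V\to\C^d,$ $\xi\mapsto(a_i(\xi)),$ has kernel $V^L.$ The map $\C^d\to V,$
$(a_i)\mapsto\sum a_iv_{s_i},$ has image $(V^L)^\perp.$ Their composite is zero.

\begin{thm}
For every $G$ and every $c,$ the Dunkl elements of $\widehat{\B}(M_G)$ commute,
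and $\tm$ induces an isomorphism from $P_{G_c}$ onto the Dunkl subalgebra.
\end{thm}
{\it Proof.} Let $L$ run over the groups generated by subsets of $\Sigma.$ By
Proposition 2.1, the commutators of the $X_L(\xi)$ in $S\#T$ lie in
$S\otimes\I_2.$ So they vanish in $S\#\widehat{\B}.$ In view of the same
proposition, it suffices to show that $f(X_L)=f$ in $S\#\widehat{\B}$ for all $L$
and all $f\in S^L.$

Suppose not. Let $d$ be the least degree in which some $f(X_L)-f$ has a nonzero
component, and write $\delta_L(f)\in S\otimes\widehat{\B}_d$ for the component of
degree $d.$ By the minimality of $d,$ each $\delta_L$ is a derivation of $S^L.$
The degree $d$ part of $[f(X_L),X_L(\xi)]=0$ reads $[\delta_L(f),\xi]=0.$ Hence
$\delta_L(f)$ has $G$-degree $1.$

Choose $L$ minimal with $\delta_L\neq0.$ The defining ideal of $\widehat{\B}$ is
homogeneous with respect to support, and
$\pr_{L'}\delta_L(f)=\delta_{L'}(f)=0$ for $L'\subsetneq L.$ So the values of
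$\delta_L$ have support exactly $L,$ and $d\geq2\,\rk L$ by Lemma 4.1.

Take the basic invariants of $L$ from $V^L$ and from the irreducible factors of
$L.$ One of them, say $f,$ has $\delta_L(f)\neq0,$ so $d\leq h(L).$ As $f(X_L)$
involves the letters of only one factor, $L$ is irreducible.

By Proposition 2.1, $\delta_L(f)$ is represented by an element of
$S\otimes\I_d.$ Taking a homogeneous component, we may choose the representative
in $S\otimes\I(L,d).$ Hence $\delta_L(f)=0,$ a contradiction.

\begin{rem}
{\rm For $L$ of type $A_r,$ $r\geq2,$ or $D_r,$ one has $h(L)<2r.$ So in types
$A$ and $D$ the algebra $\widehat{\B}$ is quadratic, and Theorem 4.1 gives a
common proof of the results of \cite{FK} and \cite{KM1} for these types. In type
$E$ the only further relations are supported on subgroups $E_6$ (degree $12$),
$E_7$ (degrees $14$ to $18$) and $E_8$ (degrees $16$ to $30$). We do not know
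whether they are needed.}
\end{rem}

\section{Weyl groups of type $B_n,$ $F_4$ and $G_2$}
For a real group we take the $v_s$ real. If no $c_s$ vanishes, the automorphism
$[s]\mapsto c_s[s]$ of $M$ reduces us to the case $c=1,$ which we assume here.

The graded dual $T^*$ is an algebra under the convolution product
$(\phi\psi)(a)=\phi(a_{(1)})\psi(a_{(2)}).$ Its subalgebra generated by $M^*$ is
$\I^\perp.$ Let $U$ be the quotient of $T$ by the $G$-homogeneous components of
all commutators $[\mu(\xi),\mu(\eta)].$ These span a Yetter-Drinfeld submodule of
$\I_2,$ which consists of primitive elements. So $U$ is a braided Hopf algebra,
and $U^*$ is a subalgebra of $T^*.$

The $X(\xi)$ commute in $S\#U.$ The algebra map $X:f\mapsto f(X)$ satisfies
$(X\otimes1)X=(1\otimes\Delta)X,$ as one sees on $V.$ Hence the operators
$D_\phi f=(1\otimes\phi)f(X),$ $\phi\in U^*,$ satisfy
\begin{equation}\label{act}
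D_{\phi\psi}=D_\phi D_\psi,\qquad \phi(\tm(f))=(D_\phi f)(0).
\end{equation}

In a dihedral reflection group of order $2m$ we put
$v_j=(\cos\frac{j\pi}{m},\sin\frac{j\pi}{m}).$ We write $s_j$ and $[j]$ for the
corresponding reflection and generator, so that
\[ [j+m]=-[j],\qquad s_a[j]=-[2a-j]. \]
We also put $\zeta=\exp(\pi\sqrt{-1}/m),$ $y=(1,\sqrt{-1})$ and
$\bar y=(1,-\sqrt{-1}).$ Then
\[ \mu(y)=\sum_{j=0}^{m-1}\zeta^j[j],\qquad
\mu(\bar y)=\sum_{j=0}^{m-1}\zeta^{-j}[j]. \]

For the rest of this section, $G$ is of type $B_n$ $(n\geq2),$ $F_4$ or $G_2,$
and $h=h(G).$ Let $z_\ell\in U_2^*$ take the value $1$ on $[s][s]$ for each long
reflection $s,$ and $0$ on all other words. Define $z_{sh}$ in the same way from
the short reflections. Both are $G$-invariant and vanish outside $G$-degree $1.$
We study the Lie algebra that they generate. The idea is borrowed from the
quantum Frobenius map \cite{Lu}.

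\begin{lem}
If $z=z_\ell$ or $z_{sh},$ then $[z,\I^\perp]\subset\I^\perp.$
\end{lem}
{\it Proof.} Put $d_z(a)=z(a_{(1)})a_{(2)}-a_{(1)}z(a_{(2)}),$ so that
$[z,\psi]=\psi\circ d_z.$ Since $M^*$ generates $\I^\perp,$ we need only show
that $d_z(\I_3)=0.$ For letters $b_r=[r],$ $b_s=[s],$ $b_t=[t],$ the coproduct
gives
\[ d_z(b_rb_sb_t)=z(b_r\,s(b_t))\,b_s-z(b_rb_t)\,r(b_s). \]
This vanishes unless the support is a dihedral group of order $2m$ with
$m\in\{3,4,6\}.$ Fix such a support, and number its reflections so that
$rst=s_0.$ The words in question are
\[ w(k,l)=[-l][k-l][k], \]
where $k$ and $l$ together generate $\Z/m\Z.$ The braidings act by
$\Psi_1w(k,l)=-w(k,l+k)$ and $\Psi_2w(k,l)=-w(k-l,l).$

Let $\la a,b\ra$ be the functional $w(a,b)^*+w(-a,-b)^*.$ The only units modulo
$m$ are $\pm1,$ so on our words
\[ d_z(w)=z([1][1])\,e(w)\,[0],\qquad e=\la1,-1\ra-\la1,1\ra. \]
From the action of the braidings we get
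\[ \la a,b\ra\circ\sigma_3=\la a,b\ra-\la a,b-a\ra-\la a+b,b\ra
+\la b,b-a\ra+\la a+b,-a\ra-\la b,-a\ra. \]
In particular $\la1,-1\ra\circ\sigma_3=e+\la1,2\ra-\la1,-2\ra.$ This is $2e$ for
$m=3$ and $e$ for $m=4.$ For $m=6$ the same formula gives
\[ \bigl(\la1,-1\ra-\la1,2\ra-\la2,1\ra-2\la1,1\ra\bigr)\circ\sigma_3=2e. \]
So in each case $e$ vanishes on the kernel of $\sigma_3.$

\begin{lem}
Every iterated commutator of $z_\ell$ and $z_{sh}$ vanishes on $M\I+\I M.$
\end{lem}
{\it Proof.} The claim holds for $z_\ell$ and $z_{sh}$ by degree. Assume it for a
commutator $\phi,$ and let $z$ be $z_\ell$ or $z_{sh}.$ Let $b$ be a letter with
dual functional $\beta.$ Since $z$ and $\phi$ are invariant and vanish outside
$G$-degree $1,$ expanding $\Delta(ba)$ and $\Delta(ab)$ gives
\begin{align*}
[z,\phi](ba)&=\phi(b\,d_z(a))+z(b^2)\,[\beta,\phi](a),\\
[z,\phi](ab)&=\phi(d_z(a)\,b)+z(b^2)\,[\beta,\phi](a).
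\end{align*}
Let $a\in\I.$ Lemma 5.1 gives $d_z(a)\in\I.$ Together with the Jacobi identity,
it also gives $[\beta,\phi]\in\I^\perp.$ So all the terms on the right vanish.

\begin{lem}
Let $f_h$ be a basic invariant of degree $h.$ Some iterated commutator $\phi$ of
$z_\ell$ and $z_{sh}$ has $\phi(\tm(f_h))\neq0.$
\end{lem}
{\it Proof.} For $G_H=\{1,s\}$ we have $X_H(v_s)^2=v_s^2+[s]^2,$ and
$X_H(\xi)=\xi$ for $\xi\in H.$ So $D_{z_\ell}$ and $D_{z_{sh}}$ restrict to the
following derivations of $S^G$:
\[ \delta_\ell=\sum_{s\ {\rm long}}\frac1{2v_s}\frac{\partial}{\partial v_s},
\qquad
\delta_{sh}=\sum_{s\ {\rm short}}\frac1{2v_s}\frac{\partial}{\partial v_s}. \]
Here $\partial/\partial v_s$ is the derivative in the normal direction. By
(\ref{act}), it suffices to find a nonzero iterated commutator of degree $-h$ of
these two derivations. Below, $\nabla_k$ stands for $\partial/\partial f_k.$
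\medskip

\noindent{\bf Type $B_n.$} Let $x_1,\ldots,x_n$ be the short roots, $u_i=x_i^2,$
and
\[ P(u)=\prod_i(u-u_i)=u^n-e_1u^{n-1}+e_2u^{n-2}-\cdots. \]
We have $\delta_{sh}u_i=1$ and
$\delta_\ell u_i=\sum_{j\neq i}2u_i/(u_i-u_j).$ Comparing values at $u=u_i$ gives
\begin{equation}\label{Bn}
\delta_{sh}P=-P',\qquad\delta_\ell P=-uP''.
\end{equation}
Since $[\partial_u^k,u\partial_u^2]=k\partial_u^{k+1},$ the derivation
$({\rm ad}\,\delta_\ell)^{n-1}\delta_{sh}$ sends $P$ to $\pm(n-1)!\,n!.$
\medskip

\noindent{\bf Type $G_2.$} The two subgroups of type $A_2$ have cubic invariants
$g_\pm=y^3\pm\bar y^3.$ Each is killed by the derivation of its own subgroup,
because that subgroup has no linear invariant. Put $f_2=y\bar y$ and $f_6=g_-^2,$
so that $g_+^2=f_6+4f_2^3.$ The two derivations are then $3\nabla_2$ and
$3\nabla_2-36f_2^2\nabla_6.$ Bracketing the second twice with the first gives a
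nonzero multiple of $\nabla_6.$
\medskip

\noindent{\bf Type $F_4.$} We use the notation of the subgroup $B_4,$ and call
its short derivation $\delta_0.$ By (\ref{Bn}), $\delta_\ell$ sends
$(e_1,e_2,e_3,e_4)$ to $(12,6e_1,2e_2,0),$ and $\delta_0$ sends it to
$(4,3e_1,2e_2,e_3).$

Put $p=x_1x_2x_3x_4$ and $q=(e_1^2-4e_2)/8.$ The short roots form three
orthogonal frames, whose products are $p$ and $(q\pm p)/2$ up to sign. So $G$
acts as the dihedral group of order six on the plane with orthonormal
coordinates $q,$ $\sqrt3\,p.$ Basic invariants are
\[ f_2=e_1,\quad f_6=e_3-\tfrac16e_1e_2+\tfrac1{36}e_1^3,\quad
f_8=q^2+3p^2,\quad f_{12}=q^3-9qp^2. \]
To justify $f_6,$ note that $\delta_\ell$ maps the two-dimensional space of
sextic invariants of $G$ into $\C e_1^2.$ The sextic invariants of $B_4$ with
this property are spanned by $f_6$ and $e_1^3.$

We find $\delta_\ell=12\nabla_2.$ Using $\delta_0q=-e_1/2$ and
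$e_3=f_6+\frac1{72}e_1^3-\frac13e_1q,$ we also find
\begin{align*}
\delta_0f_6&=\tfrac16e_1^2-\tfrac83q,\\
\delta_0f_8&=3f_6+\tfrac1{24}e_1^3-2e_1q,\\
\delta_0f_{12}&=-\tfrac32e_1(q^2-3p^2)-9qe_3.
\end{align*}
For $f\in S^G,$ the $G$-average of $\delta_0f$ is $\frac13\delta_{sh}f.$ The
averages of $q,$ $q^2,$ $p^2$ are $0,$ $f_8/2,$ $f_8/6.$ Hence
\[ Y:=\tfrac13\delta_{sh}=4\nabla_2+\tfrac16f_2^2\nabla_6
+(3f_6+\tfrac1{24}f_2^3)\nabla_8+\tfrac32f_2f_8\nabla_{12}. \]
Then $({\rm ad}\,\nabla_2)^3Y=\frac14\nabla_8$ and
$[\nabla_8,[\nabla_2,Y]]=\frac32\nabla_{12}.$ This completes the proof.

\begin{thm}
Let $G$ be of type $B_n$ $(n\geq2),$ $F_4$ or $G_2,$ and suppose that no $c_s$
vanishes. Let $A$ be the quotient of $T$ by the ideal generated by all $\I_d$
with $d<h$ and all $\I\cap T(M_L)$ with $L$ a proper parabolic subgroup. Then
$\tm(f_h)$ is not nilpotent in $A.$ In particular, the Dunkl subalgebra of $A$
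is infinite dimensional.
\end{thm}
{\it Proof.} Take $\phi$ of degree $h$ from Lemma 5.3. Let $\phi_0$ agree with
$\phi$ on the words whose support has full rank, and vanish on the other words.
The space $M\I+\I M$ is homogeneous with respect to support. So $\phi_0$
descends to $A$ by Lemma 5.2.

Let $L$ be a proper parabolic subgroup. Then $f_h$ is a polynomial in the basic
invariants of $L,$ all of which have degree less than $h.$ By Proposition 2.1,
$\pr_L\tm(f_h)$ is represented in $M\I+\I M.$ Hence the same holds for each
component of $\tm(f_h)$ whose support does not have full rank. It follows that
$\phi_0(\tm(f_h))=\phi(\tm(f_h))\neq0.$ Thus $a=\tm(f_h)$ is nonzero in $A.$

The algebras $A$ and $\B(M)$ agree in degrees less than $h.$ So $f_h(X)=f_h+a$
in $S\#A,$ by Proposition 2.1. The algebra $A$ is a braided Hopf algebra, and
\[ \Delta a=(\tm\otimes1)f_h(X)=a\otimes1+1\otimes a. \]
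We finish with a standard argument, which is also used in \cite{Zh}. Since $a$
is $G$-invariant, $\Delta(a^k)=\sum_i\binom ki a^i\otimes a^{k-i}.$ So
$a^{k-1}\neq0$ implies $a^k\neq0.$

\section{Quadratic cover and bracket algebra}
The {\it quadratic cover} of $\B(M)$ is the braided Hopf algebra $Q=T/(\I_2).$
In a dihedral group we have $\Psi([j][j+k])=-[j-k][j].$ So there $\I_2$ is
spanned by the sums
\begin{equation}\label{quad}
\sum_{j\in C}[j][j+k],
\end{equation}
where $C$ is a coset of the subgroup of $\Z/m\Z$ generated by $k.$

\begin{thm}
Let $G$ be a finite complex reflection group. Suppose that $\Sigma$ contains a
reflection of order at least $3,$ or two reflections whose product has order at
least $4.$ Then the Dunkl subalgebra of $Q$ is infinite dimensional.
\end{thm}
{\it Proof.} If $s\in\Sigma$ has order at least $3,$ the word $[s][s]$ occurs in
no element of $\I_2.$ Sending $[s]$ to $1$ and the other letters to $0$ then
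shows that $\mu(v_s)$ is not nilpotent.

Otherwise $\Sigma$ contains all reflections of a dihedral group $L$ of order
$2m,$ where $m=4,$ $m=6,$ or $m\geq5$ is odd. Applying $\pr_L$ and rescaling, we
may assume that $G=L$ and $c=1.$ The cases $m=4,6$ follow from Theorem 5.1. For
odd $m$ consider
\[ [j]\mapsto\zeta^j
\begin{pmatrix}1&-\zeta^{6j}\\ \zeta^{-6j}&-1\end{pmatrix}. \]
These matrices have square zero. As functions of $j,$ the entries of the image of
$[j][j+k]$ are multiples of $\zeta^{2j},$ $\zeta^{8j}$ or $\zeta^{-4j}.$ These are
faithful characters of $\Z/m\Z,$ so all the sums (\ref{quad}) map to zero.
Finally, $\mu(\bar y)$ maps to ${\rm diag}(m,-m),$ which is not nilpotent.
\bigskip

We turn to the bracket algebra \cite[Definition 2.1]{KM1}, with scalars extended
to $\C.$ We need it only when all dihedral subsystems have $m\leq5.$ It is then
the quotient of $T$ by the squares $[s]^2$ and by the following relations for
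each dihedral subsystem: the sums $\sum_{j=0}^{m-1}[j][j+k]$ and, when $m=4$ or
$5,$ the four-term relation
\begin{equation}\label{four}
R=[0]\,w+w\,[0],\qquad w=[-1][0][1]+[1][0][-1].
\end{equation}
We impose (\ref{four}) for every choice of $v_0$ in the subsystem. The Dunkl
elements of \cite{KM1} span $\mu(V)$ for a nowhere vanishing $c.$ All the
relations are homogeneous in each class of letters, so we may again take $c=1.$

The first lemma is known (cf.\ \cite{Ba}); we include the short check.

\begin{lem}
For $m=4$ we have $R\in\I_4.$
\end{lem}
{\it Proof.} Let $d_j(a)$ be the coefficient of $[j]$ in the second factor of
$\Delta a.$ Then $d_j(ab)=a\,d_j(b)+d_j(a)s_j(b).$ It suffices to show that
$d_jR=0$ in $Q$ for $j=-1,0,1,2.$

Clearly $d_2R=0.$ Since $d_0w=0$ and $s_0w=-w,$ we have $d_0R=0.$ Next,
\[ d_1w=[-1][0]+[2][3]=-[0][1]-[1][2], \]
so $d_1R=[0]\,d_1w-(d_1w)[2]=0.$ As $s_0R=R,$ we also get $d_{-1}R=0.$

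\begin{lem}
Let $m=5,$ and let $f_5=y^5-\bar y^5$ be the basic invariant of degree five.
There is $\phi\in Q_5^*$ with $\phi(\tm(f_5))\neq0$ that vanishes on every word
having a factor $[j][j+1].$
\end{lem}
{\it Proof.} Put $x_j=(-1)^j[j],$ $j\in\Z/5\Z.$ The relations of $Q$ become
$x_j^2=0$ and $\sum_jx_jx_{j+k}=0.$ Let $\epsilon_i$ be the function on $\Z/5\Z$
that equals $1$ at $i,$ $-1$ at $i+1,$ and $0$ elsewhere. Writing
$k_i=a_{i+1}-a_i,$ define
\[ \phi(x_{a_1}\cdots x_{a_5})=
\epsilon_2(k_1)\,\epsilon_0(k_1+k_3)\,\epsilon_3(k_4)\,\epsilon_1(k_2+k_4) \]
if $a_1-a_2+a_3-a_4+a_5=0,$ and let $\phi$ vanish on the other words. If this
value is nonzero, every $k_i$ lies in $\{2,3,4\}.$ So $\phi$ kills the words with
a factor $x_j^2$ or $x_jx_{j+1}.$

Adding $j$ to two adjacent indices preserves the alternating sum. It also changes
exactly one of the four arguments above, by $\pm j.$ Hence $\phi$ kills the
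remaining relations.

Finally, $\mu(y)=\sum\eta^jx_j,$ where $\eta=-\zeta$ is a primitive fifth root of
unity. Modulo $5$ we have
\[ \textstyle\sum_ia_i=2k_1+2(k_1+k_3)+3k_4+3(k_2+k_4). \]
Therefore $\phi(\mu(y)^5)=\eta^{16}(1-\eta^2)^2(1-\eta^3)^2=\eta\,|1-\eta^2|^4.$
So $\phi(\tm(f_5))=(\eta-\bar\eta)|1-\eta^2|^4\neq0.$

\begin{thm}
For $W$ of type $B_n$ $(n\geq3)$ or $F_4,$ the Dunkl subalgebra of $BE(W)$ is
infinite dimensional. For $W$ of type $I_2(5),$ $H_3$ or $H_4,$ one has
$\tm(f)\neq0$ in $BE(W)$ for a basic invariant $f$ of degree $5,$ $6$ or $12$
respectively. Thus \cite[Conjecture 5.1]{KM1} fails in all these types.
\end{thm}
{\it Proof.} For $B_n$ with $n\geq3$ and for $F_4$ we have $h\geq6.$ By Lemma 6.1,
$BE(W)$ maps onto the algebra $A$ of Theorem 5.1. This proves the first assertion.

Call a word {\it special} if it is a monomial of a relation (\ref{four}) with
$m=5.$ A special word has $G$-degree $1,$ has a dihedral support of order ten,
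and contains a factor $[j][j+1].$ In the three remaining types it suffices to
find $\psi\in Q^*$ that kills all words with a special factor and has
$\psi(\tm(f))\neq0.$ For $I_2(5)$ this is Lemma 6.2.

Let $W=H_3$ or $H_4.$ Let $E$ be the plane of a subgroup $L_1$ of type $I_2(5),$
with invariants $r=y\bar y$ and $f_5.$ Let $\phi_1$ be the functional of Lemma 6.2
composed with $\pr_{L_1}.$ For $H_3$ put $L=L_1,$ and let $u$ span $E^\perp.$ For
$H_4,$ the plane $E^\perp$ carries a second such subgroup $L_2,$ with data $r',$
$f_5',$ $\phi_2.$ Put $L=L_1\times L_2$ in this case. Since $f$ is $L$-invariant,
\begin{align*}
f&=a\,uf_5+g(u,r) &&(H_3),\\
f&=\bigl(a\,r+a'(r+r')\bigr)f_5f_5'+g(r,r',f_5^2,f_5'^{\,2}) &&(H_4),
\end{align*}
with constants $a,a'$ and a polynomial $g.$

We claim that $a\neq0.$ Let $\iota$ act as $-1$ on $E$ and as $1$ on $E^\perp.$ If
$a=0,$ the harmonic part of $f$ is fixed by $W$ and by $\iota.$ The group that
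they generate contains an irreducible real reflection group of rank at least
three with a subgroup $I_2(10).$ By the classification, it is infinite. So the Lie
algebra of its closure is a nonzero submodule of the irreducible $W$-module
$\bigwedge^2V.$ Hence the harmonic part is invariant under all rotations, and is
zero. This is impossible for a basic invariant of degree greater than two.

For $H_3,$ choose a reflection $s\notin L$ and put $\psi=[s]^*\phi_1.$ Note that
$\partial_su\neq0.$

For $H_4,$ let $\Pi$ be the orthogonal projection onto $E,$ and choose a
reflection $s\notin L.$ Then $\Pi v_s\notin\C v_s.$ The roots orthogonal to $v_s$
form a system $H_3,$ which still spans $v_s^\perp$ after one root line is removed.
So there is a root $v_t\perp v_s$ with $\la\Pi v_s,v_t\ra\neq0$ and
$\Pi v_s\notin\C v_s+\C v_t.$ The first condition gives $t\notin L$ and
$\partial_s\partial_tr\neq0.$ The second shows that $st$ does not commute with
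$\Pi,$ so $st\notin L.$ Put $\psi=[s]^*[t]^*\phi_1\phi_2.$

In $S\#Q,$ every $L_i$-invariant $g$ of degree at most two satisfies
$g(X_{L_i})=g,$ by Proposition 2.1. Also $D_{[s]^*}=\partial_s.$ So (\ref{act})
gives
\begin{align*}
\psi(\tm(f))&=a\,\phi_1(\tm(f_5))\,\partial_su &&(H_3),\\
\psi(\tm(f))&=a\,\phi_1(\tm(f_5))\,\phi_2(\tm(f_5'))\,\partial_s\partial_tr &&(H_4).
\end{align*}
Both values are nonzero.

It remains to examine a word on which $\psi$ does not vanish. By the formula for
the coproduct, its letters from $L_i$ form a word on which $\phi_i$ does not
vanish. It has one further letter for $H_3,$ and two for $H_4.$ Conjugating each
further letter by the product of the $L$-letters that precede it gives $s$ for
$H_3,$ and gives $s$ and $t$ in some order for $H_4.$

A factor containing a further letter therefore has $G$-degree in $LsL,$ $LtL$ or
$LstL.$ None of these double cosets contains $1,$ so such a factor is not special.
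A special factor with all its letters in $L$ would lie in a single $L_i,$ which
Lemma 6.2 excludes. This completes the proof.

\end{document}
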